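\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\Std}{{\rm Std}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ts}{{\mathsf s}}
\newcommand{\tu}{{\mathsf u}}
\newcommand{\tv}{{\mathsf v}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}\ }

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Designs in symmetric groups and}
\centerline{\bf Young permutation modules.}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

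\section*{Abstract}

A set of permutations of $n$ points is $t$-wise uniform if it carries each $t$-tuple of distinct points to each such tuple equally often. Kuperberg, Lovett and Peled proved that such sets of size $n^{O(t)}$ exist, and asked for an efficient way to find them. Let $t$ be fixed and $n$ large. We show that the sizes which occur between $n^{2t}(\log n)^6$ and $n!-n^{2t}(\log n)^6$ are precisely the multiples of $n(n-1)\cdots(n-t+1)$. We also give a deterministic algorithm which constructs a $t$-wise uniform set in time polynomial in $n$. Both results extend to Young $\Sym(n)$-sets of bounded depth.

\section{Introduction}

Let the symmetric group $G=\Sym(n)$ act on a finite non-empty set $\Omega$. A subset $T$ of $G$ is an {\it $\Omega$-design} if, whenever $x,y$ lie in the same orbit $\mathcal O$, exactly $|T|/|\mathcal O|$ elements of $T$ take $x$ to $y$. We consider Young sets $\Omega$, that is, those whose point stabilisers are conjugates of Young subgroups. For transitive $\Omega$ the designs are the $\lambda$-transitive sets of Martin and Sagan, \cite{MS}. The main example is the set of $t$-tuples of distinct points, whose designs are the $t$-wise uniform (or $t$-wise independent) sets of permutations. We ask which sizes occur, and how a small design may be found.

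For $t\geq 4$ and $n\geq 25$ the only $t$-wise uniform subgroups are the alternating and symmetric groups. Alon and Lovett, \cite{AL}, showed that $n^{2t}$ permutations suffice if unequal weights are allowed. Kuperberg, Lovett and Peled, \cite{KLP}, proved that there is a $t$-wise uniform set of size at most $(cn)^{ct}$, for an absolute constant $c$. Their general theorem requires the size to exceed the sixth power of a certain dimension, so at least of order $n^{12t}$ here. It also requires the size to be a multiple of a divisibility constant, which for permutations they bound but do not determine. Their proof is not constructive, and they raise the problem of finding an efficient algorithm. The earlier constructions for $t\geq4$ known to us are approximate, \cite{KNR}, weighted, \cite{AL}, or of exponential size, \cite{FPY}.

We first find the divisibility constant $\delta(\Omega)$ of an arbitrary Young set, Theorem 3.2. Now fix $t$, let $n$ be large, and suppose that every point stabiliser contains a conjugate of $\Sym(n-t)$. We prove that every multiple of $\delta(\Omega)$ between $n^{2t}(\log n)^6$ and $n!-n^{2t}(\log n)^6$ is the size of an $\Omega$-design, Theorem 6.1. Thus the bound of \cite{AL} for weighted sets holds for ordinary sets, up to a logarithmic factor. We then construct designs of size $O(n^{8t})$ deterministically in polynomial time, Theorem 7.2. The case of $t$-wise uniform sets is recorded in Corollary 8.1. Unlike \cite{KLP}, the last two theorems keep $t$ fixed, and we do not determine the least size of a design; see Remark 8.2.

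Our starting point is the treatment of Young sets by Donkin, \cite{D1}. He passes from the set of stabiliser types to a cosaturated set of partitions, uses the purity of the corresponding ideals over $\Z$, and builds a cellular basis from freely chosen bases of the cell modules. This is done in \cite{D1} for the endomorphism algebra of the permutation module. We do it for the image of the group ring, using Murphy's basis, \cite{Mu}. Purity gives the divisibility constant. The freedom of choice allows us to scatter a basis evenly over the group, and this is what yields the exponent $2t$. Two further ideas are borrowed. We set aside configurations which will later absorb an error, as is usual in design theory, see for example \cite{K}. We also round a real solution one level at a time, in the manner of Babai, \cite{Bab}, using a theorem of Banaszczyk, \cite{Ban}.

\section{Preliminaries}

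The group $G=\Sym(n)$ acts on the left on $\{1,\ldots,n\}$. We identify a function $u:G\to\R$ with $\sum_g u(g)g\in\R G$, and a subset of $G$ with the sum of its elements. The {\it mass} of $u$ is $\sum_g u(g)$. We put $e=\frac1{n!}\sum_g g$ and $(u,v)=\sum_g u(g)v(g)$. A {\it translate} of $a\in\R G$ is an element $gah$ with $g,h\in G$. The {\it weight} of a linear combination is the sum of the absolute values of its coefficients.

We write $\Par(n)$ for the set of partitions of $n$, $\trianglerighteq$ for the dominance order and $\lambda'$ for the transpose of $\lambda$. A subset of $\Par(n)$ is {\it cosaturated} if it is closed upwards under dominance. Let $\Omega$ be a Young set. As in \cite{D1}, $\zeta(\Omega)$ is the set of $\lambda$ for which the Young subgroup $\Sym(\lambda)$ is a point stabiliser, and $\zeta^\trianglerighteq(\Omega)$ is the smallest cosaturated set containing $\zeta(\Omega)$. The {\it depth} of $\Omega$ is the largest value of $n-\lambda_1$ for $\lambda\in\zeta(\Omega)$. By Young's rule, \cite[Chapter 14]{J}, the irreducible constituents of $\R\Omega$ are the Specht modules $\Sp(\lambda)$, $\lambda\in\zeta^\trianglerighteq(\Omega)$. We write $E(\lambda)$ for the minimal ideal of $\R G$ belonging to $\Sp(\lambda)$. These ideals are mutually orthogonal.

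\begin{definition} An element $u\in\Z G$ is a signed $\Omega$-design of size $N$ if $u-Ne$ annihilates $\R\Omega$.
\end{definition}

Such an element has mass $N$. A subset of $G$ is an $\Omega$-design if and only if it is a signed $\Omega$-design.

Let $\Std(\lambda)$ be the set of standard $\lambda$-tableaux and let $f_\lambda=|\Std(\lambda)|$. Let $\ts^\lambda$ be the tableau filled in order along successive rows. For a $\lambda$-tableau $\ts$ define $d(\ts)\in G$ by $d(\ts)\ts^\lambda=\ts$. Put
$$x_\lambda=\sum_{w\in\Sym(\lambda)}w,\qquad y_\lambda=\sum_{w\in\Sym(\lambda)}\sgn(w)w .$$
Murphy's theorem, \cite{Mu}, \cite[Chapter 3]{Ma}, says that the elements $d(\ts)x_\lambda d(\tu)^{-1}$, with $\lambda\in\Par(n)$ and $\ts,\tu\in\Std(\lambda)$, form a cellular basis of $\Z G$. The same holds with $y_\lambda$ in place of $x_\lambda$. We use the following consequences, for either basis.

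\medskip

(M1) The basis elements with $\lambda$ in a given cosaturated set span an ideal.

(M2) For $g\in G$, the element $gy_\lambda$ is an integral combination of the elements $d(\ts)y_\lambda$, $\ts\in\Std(\lambda)$, and translates of the elements $y_\nu$, $\nu\vartriangleright\lambda$.

\medskip

We also need three results of a probabilistic nature.

\medskip

(P1) (Bernstein, Chernoff.) Let $Z$ be a sum of independent random variables of mean zero and absolute value at most $R$, and let $Z$ have variance at most $s^2$. Then $\Pr(|Z|\geq x)\leq 2\exp(-x^2/(2s^2+2Rx/3))$. A binomial variable of mean at most $R/6$ is at least $R$ with probability at most $2^{-R}$.

(P2) (\cite[Theorem 1.1]{T}.) Let $v$ be a random vector in a Euclidean space of dimension $d$, such that $|v|^2=d$ always and $\E\langle v,x\rangle^2=|x|^2$ for all $x$. Let $v_1,\ldots,v_m$ be independent copies of $v$. Then with probability at least $1-d\exp(-m/8d)$ all eigenvalues of the operator $x\mapsto\sum_i\langle x,v_i\rangle v_i$ are at least $m/2$.

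(P3) (\cite{Ban} together with \cite{LSV}; see also \cite{BDGL}.) There is an absolute constant $C$ with the following property. Let $M\geq2$, let $c_1,\ldots,c_r\in\R^M$ have Euclidean norm at most $1$, and let $x_1,\ldots,x_r\in\R$. Then there are $z_i\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$ such that every coordinate of $\sum_i(x_i-z_i)c_i$ has absolute value at most $C\sqrt{\log M}$.

\section{Cosaturated sets and signed designs}

We fix a Young set $\Omega$ and put
$$\sigma=\zeta^\trianglerighteq(\Omega),\qquad \Pi=\{\mu\in\Par(n)\mid\mu'\in\sigma\}.$$
Transposition reverses dominance, so the complement of $\Pi$ is cosaturated. Let $X$ be the ideal of $\Z G$ generated by the $x_\lambda$ with $\lambda\in\sigma$, and let $J$ be the ideal generated by the $y_\mu$ with $\mu\notin\Pi$. By (M1) each is spanned by part of a $\Z$-basis of $\Z G$, and so each is pure.

By Young's rule, $x_\lambda$ generates the ideal $\bigoplus_{\nu\trianglerighteq\lambda}E(\nu)$ of $\R G$. Twisting by the sign, $y_\mu$ generates $\bigoplus_{\nu\trianglerighteq\mu}E(\nu')$. Hence $\R X=\bigoplus_{\lambda\in\sigma}E(\lambda)$ and $\R J=\bigoplus_{\lambda\notin\sigma}E(\lambda)$, and we have the following.

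\begin{lemma} The ideal $\R J$ is the annihilator of $\R\Omega$, and is the orthogonal complement of $\R X$. The abelian group $L=\Z G/J$ is free of rank $D=\sum_{\mu\in\Pi}f_\mu^2$.
\end{lemma}

We regard $L$ as a lattice in $V=\R G/\R J$ and write $\bar u$ for the image in $V$ of $u\in\R G$. Thus $u\in\Z G$ is a signed design of size $N$ if and only if $\bar u=N\bar e$. We define
$$\delta(\Omega)=\lcm\{\,|G:\Sym(\lambda)|\ \mid\ \lambda\in\zeta^\trianglerighteq(\Omega)\}.$$

\begin{theorem} There is a signed $\Omega$-design of size $N$, equivalently $N\bar e\in L$, if and only if $\delta(\Omega)$ divides $N$.
\end{theorem}

\begin{proof} By Lemma 3.1, $u\in\Z G$ is a signed design of size $N$ if and only if the linear forms $(u,-)$ and $(Ne,-)$ agree on $X$. The group $X$ is spanned by the translates of the $x_\lambda$, $\lambda\in\sigma$, and $(Ne,gx_\lambda h)=N/|G:\Sym(\lambda)|$. So $(Ne,-)$ is integral on $X$ if and only if $\delta(\Omega)$ divides $N$. The condition is therefore necessary. If it holds then, since $X$ is pure, the restriction of $(Ne,-)$ to $X$ extends to a homomorphism $\Z G\to\Z$. This has the form $(u,-)$ with $u\in\Z G$.
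\end{proof}

\begin{remark} Lemma 3.1 is known. Annihilators of Young permutation modules are studied as cell ideals in \cite{DN}, \cite{BDM} and \cite{D2}, and Theorem 3.2 is a short step from that work. The necessity of the condition is contained in \cite{MS}. The corresponding theorem for signed block designs is due to Graver and Jurkat, \cite{GJ}, and Wilson, \cite{W}.
\end{remark}

\section{Bases with short expansions}

From here to the end of Section 7 we fix $t\geq1$. We assume that $\Omega$ has depth at most $t$ and that $n$ is large in terms of $t$. All implied constants depend only on $t$. We put $\ell=\log n$.

Let $\mu\in\Pi$. We write $j=j(\mu)$ for the number of nodes of $\mu$ outside the first column, and $k=k(\mu)$ for the sum of the parts greater than $1$. Then $j\leq t$ and $k\leq 2j$, and exactly $k-j$ parts are greater than $1$. A standard tableau is determined by its entries outside the first column, so $f_\mu\leq n^j$. Thus
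$$|\Pi|=O(1),\qquad |\Sym(\mu)|=O(1),\qquad D=O(n^{2t}).$$

Let $H_\mu$ be the symmetric group on $\{k+1,\ldots,n\}$. It commutes with $\Sym(\mu)$. We call an element of $\Z G$ {\it $\mu$-higher} if it is a translate of some $y_\nu$ with $\nu\vartriangleright\mu$, or a translate of some $y_\mu(1-w)$ with $w\in H_\mu$. The set of $\mu$-higher elements is stable under translation and under the anti-automorphism induced by $g\mapsto g^{-1}$.

\begin{lemma} Let $\mu\in\Pi$ and $g\in G$. Then $gy_\mu$ is an integral combination, of weight $O(1)$, of the elements $d(\ts)y_\mu$, $\ts\in\Std(\mu)$, and $\mu$-higher elements.
\end{lemma}

\begin{proof} If $k=0$ then $y_\mu=1$ and $H_\mu=G$, and we write $g=1-(1-g)$. Suppose $k>0$. Let $Y=\{1,\ldots,k\}\cup g\{1,\ldots,k\}$ and $r=|Y|$, so that $r\leq4t$. Choose $h\in G$ mapping $\{1,\ldots,r\}$ onto $Y$ in increasing order. Then $h$ fixes $1,\ldots,k$. There is $g_0\in\Sym(r)$ such that $hg_0$ agrees with $g$ on $\{1,\ldots,k\}$. Thus $g=hg_0w$ with $w\in H_\mu$, and $gy_\mu$ differs from $hg_0y_\mu$ by a $\mu$-higher element.

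Let $\mu_0$ be the partition of $r$ obtained from $\mu$ by deleting $n-r$ parts equal to $1$, so $y_{\mu_0}=y_\mu$. We apply (M2) in $\Z\Sym(r)$. It expresses $g_0y_\mu$ in terms of the elements $d(\tv)y_\mu$, $\tv\in\Std(\mu_0)$, and translates of elements $y_{\nu_0}$ with $\nu_0\vartriangleright\mu_0$. The weight is $O(1)$, since there are only finitely many triples $(r,\mu_0,g_0)$. Appending $n-r$ parts equal to $1$ to $\nu_0$ gives a partition $\nu\vartriangleright\mu$ with $y_\nu=y_{\nu_0}$. So the terms of the second kind are $\mu$-higher.

It remains to deal with $hd(\tv)y_\mu$. The tableau $hd(\tv)\ts^\mu$ consists of $h\tv$, which has increasing rows and columns, with the points outside $Y$ appended to its first column. Let $\ts$ be obtained from it by sorting the entries below row $k-j$. The first entry of row $k-j$ of $\tv$ is less than the other entries of that row and of the rows below, so it is at most $k$. It is therefore fixed by $h$ and is less than every point outside $Y$. Hence $\ts$ is standard. We have $hd(\tv)=d(\ts)w'$ with $w'\in H_\mu$, and so $hd(\tv)y_\mu$ differs from $d(\ts)y_\mu$ by a $\mu$-higher element.
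\end{proof}

We now make use of the freedom to choose a different basis in each copy of a cell module. For $\mu\in\Pi$ and $\ts,\tu\in\Std(\mu)$ take arbitrary elements $g_\tu\in G$ and $w_{\ts\tu}\in H_\mu$, and put
$$b_{\ts\tu}=g_\tu\,d(\ts)\,w_{\ts\tu}\,y_\mu\,d(\tu)^{-1}.\eqno{(1)}$$
Let $B$ be the family of all these elements. It has $D$ members.

\begin{proposition} (i) Every translate of $y_\mu$, $\mu\in\Pi$, is an integral combination, of weight $O(1)$, of members of $B$ and $\mu$-higher elements.

(ii) The image of $B$ is a $\Z$-basis of $L$. For $g\in G$ the expansion of $\bar g$ in this basis has weight $O(n^t)$.
\end{proposition}

\begin{proof} (i) Consider $gy_\mu h$. Applying Lemma 4.1 to $h^{-1}y_\mu$, followed by the anti-automorphism, we are reduced to the case $h=d(\tu)^{-1}$ with $\tu$ standard. Applying Lemma 4.1 to $g_\tu^{-1}gy_\mu$, we are reduced further to the case $g=g_\tu d(\ts)$ with $\ts$ standard. The element then differs from $b_{\ts\tu}$ by a translate of $y_\mu(1-w_{\ts\tu})$.

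(ii) Let $\mu^+\vartriangleright\mu$ be obtained by replacing two parts equal to $1$ by a part equal to $2$. For the transposition $s=(k+1,k+2)$ we have $y_\mu(1-s)=y_{\mu^+}$. For $w_1,w_2\in H_\mu$ we have
$$y_\mu(1-w_1w_2)=y_\mu(1-w_1)+w_1y_\mu(1-w_2),\eqno{(2)}$$
and $y_\mu(1-w_1w_2w_1^{-1})$ is a translate of $y_\mu(1-w_2)$. So each $y_\mu(1-w)$, $w\in H_\mu$, is a sum of fewer than $n$ translates of $y_{\mu^+}$.

Now $j(\mu^+)=j(\mu)+1$, and $j(\nu)\geq j(\mu)$ for $\nu\vartriangleright\mu$, and $\bar y_\nu=0$ for $\nu\notin\Pi$. By (i) and downward induction on $\mu\in\Pi$, the image of each translate of $y_\mu$ is an integral combination of the image of $B$, of weight $O(n^{t-j(\mu)})$. The induction has $O(1)$ steps. Taking $\mu=(1^n)$, for which $y_\mu=1$, we get the stated bound, and we see that $B$ spans $L$. Since $L$ is free of rank $D$, it is a basis.
\end{proof}

The factor $n$ lost at each stage of this induction can be broken up into about $\log n$ bounded factors.

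\begin{lemma} There are elements $a_1,\ldots,a_q$ of $\Z G$, with $q=O(\ell)$ and $a_{q-1}=a_q=1$, having the following properties.

(i) Each $a_i$ is a signed sum of $O(1)$ distinct permutations.

(ii) For any $B$ as above, each translate of $a_i$ is congruent modulo $J$ to a combination of members of $B$, of weight $O(1)$, plus a combination of translates of $a_1,\ldots,a_{i-1}$, of weight $O(\ell)$.
\end{lemma}

\begin{proof} For $\mu\in\Pi$ and $1\leq2^i\leq(n-k)/2$ choose a product $s_i\in H_\mu$ of $2^i$ disjoint transpositions, with $s_0=(k+1,k+2)$. Form the list
$$y_\mu(1-s_0),\quad y_\mu(1-s_1),\quad y_\mu(1-s_2),\quad\ldots,\quad y_\mu .$$
Concatenate these lists, putting that of $\nu$ before that of $\mu$ whenever $\nu\vartriangleright\mu$. The last entry is $y_{(1^n)}=1$, and we append a second copy of it. Then (i) is clear.

We check (ii). The element $y_\mu(1-s_0)=y_{\mu^+}$ either occurs earlier or lies in $J$. By (2), $y_\mu(1-s_{i+1})$ is a sum of two translates of $y_\mu(1-s_i)$. Any $w\in H_\mu$ is a product of two elements of $H_\mu$ of order at most $2$. By binary expansion, each of these is a product of $O(\ell)$ $H_\mu$-conjugates of the $s_i$. So by (2), $y_\mu(1-w)$ is a sum of $O(\ell)$ translates of the $y_\mu(1-s_i)$. The assertion for $y_\mu$ now follows from Proposition 4.2(i).
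\end{proof}

\section{Basic Constructions}

Let $a\in\Z G$. By a {\it random translate} of $a$ we mean $gah$, with $g,h$ independent and uniform in $G$. Let $v$ be its image in $V$, and let $U$ be the span of all possible values of $v$. The quadratic form $\phi\mapsto\E\,\phi(v)^2$ on the dual space $U^*$ is positive definite. We give $U$ the dual inner product, so that $\E\langle v,x\rangle^2=|x|^2$ for $x\in U$. The group $G\times G$ acts on $U$ by isometries and permutes the values of $v$ transitively. Hence $|v|^2=\E|v|^2=\dim U$ always.

\begin{lemma} Let $v_1,\ldots,v_m$ be the images of independent random translates of $a$. With probability at least $1-D\exp(-m/8D)$ there are linear forms $\phi_1,\ldots,\phi_m$ on $U$, determined by $v_1,\ldots,v_m$, such that:

(i) $x=\sum_i\phi_i(x)v_i$ for all $x\in U$;

(ii) $\sum_i\phi_i(x)^2\leq2D/m$, and $|\phi_i(x)|\leq2D/m$ for each $i$, whenever $x$ is the image of a translate of $a$;

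(iii) for each $i$, the mean of $\phi_i(x)^2$, with $x$ the image of a random translate of $a$, is at most $4D/m^2$.
\end{lemma}

\begin{proof} We may assume $U\neq0$. Let $Sx=\sum_i\langle x,v_i\rangle v_i$. By (P2), with the stated probability $S$ is invertible and $S^{-1}$ has norm at most $2/m$. Put $\phi_i(x)=\langle S^{-1}x,v_i\rangle$. Then (i) holds. We have $\sum_i\phi_i(x)^2=\langle S^{-1}x,x\rangle$, and the mean in (iii) is $|S^{-1}v_i|^2$. All the bounds follow, since images of translates have squared length at most $D$.
\end{proof}

We call a sample {\it good} if the conclusion of the lemma holds. Now put
$$m=\lceil n^{2t}\ell^3\rceil,$$
so that $D/m=O(\ell^{-3})$. For $1\leq i\leq q$ let $A_i$ be a family of $m$ translates of the element $a_i$ of Lemma 4.3. Let $\A$ be the disjoint union of the indexed families $B,A_1,\ldots,A_q$. It has $M=D+qm=O(n^{2t}\ell^4)$ members.

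\begin{proposition} Suppose that all the $A_i$ are good. Let $v\in L$ and suppose that
$$v=\sum_{g\in G}x_g\bar g+\sum_{a\in\A}x_a\bar a$$
with real coefficients. Then $v$ has an expression of the same form with integer coefficients $z_g,z_a$, such that $z_g\in\{\lfloor x_g\rfloor,\lceil x_g\rceil\}$ and $|z_a-x_a|=O(\ell^{3/2})$.
\end{proposition}

\begin{proof} Regard $G$ as a further family $A_{q+1}$ of translates of $1$. Let $1\leq i\leq q+1$ and $a\in A_i$. By Lemma 4.3(ii) and Lemma 5.1(ii), $\bar a$ is a real combination of the images of $B,A_1,\ldots,A_{i-1}$, whose coefficient vector $c_a\in\R^\A$ has Euclidean norm $O(1)+O(\ell\sqrt{D/m})=O(1)$.

We treat $i=q+1,q,\ldots,1$ in turn. At stage $i$ let $x'_a$ be the current coefficients. By (P3) we may round the $x'_a$, $a\in A_i$, up or down to integers $z_a$ in such a way that every coordinate of $\sum_{a\in A_i}(x'_a-z_a)c_a$ is $O(\sqrt\ell)$. We add this vector to the coefficients of $B,A_1,\ldots,A_{i-1}$, and so obtain a new expression for $v$.

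After the last stage all coefficients outside $B$ are integers. So are those of $B$, because $v\in L$ and $B$ gives a basis of $L$. Each coefficient of $\A$ has moved by at most $1+O(q\sqrt\ell)=O(\ell^{3/2})$.
\end{proof}

We next explain how integer coefficients of either sign are realised by sets of permutations. Let $r=\lfloor n/(t+1)\rfloor$, and let $\Gamma_0,\ldots,\Gamma_t$ be the symmetric groups on $t+1$ fixed disjoint $r$-subsets of $\{1,\ldots,n\}$. Let $\gamma_i\in\Gamma_i$. These elements commute, and any $t$-tuple of points is fixed by one of them. So $\prod_i(1-\gamma_i)$ annihilates the permutation module on $t$-tuples of distinct points. That module contains every $\Sp(\lambda)$ with $\lambda_1\geq n-t$, so the product lies in $J$. Writing $\gamma_I=\prod_{i\in I}\gamma_i$, we get
$$g\equiv\sum_{\emptyset\neq I\subseteq\{0,\ldots,t\}}(-1)^{|I|+1}g\gamma_I\pmod J.\eqno{(3)}$$

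Let $a$ be a signed sum of $O(1)$ permutations, which we call its {\it terms}. Replace each term by the right hand side of (3), with a separate choice of $\gamma_0,\ldots,\gamma_t$ for each term. Collect the permutations according to sign, without cancelling. This gives multisets $Q^+,Q^-$ of size $O(1)$ with $Q^+-Q^-\equiv a$. We call the pair a {\it switch} for $a$.

Let $K$ be a positive integer. A {\it reserve of capacity $K$} for a family $\mathcal F$ of such elements consists of $2K$ switches for each $a\in\mathcal F$. We write $P_a\in\Z G$ for the sum of $Q^++Q^-$ over the switches for $a$, and $P=\sum_aP_a$. The reserve is {\it simple} if no permutation occurs twice in $P$. In that case we regard $P$ as a subset of $G$.

Let $z$ be an integer with $|z|\leq K$. Take $Q^+$ from $K+z$ of the switches for $a$, and $Q^-$ from the other $K-z$. The sum has image $\frac12\bar P_a+z\bar a$. Doing this for every $a\in\mathcal F$, we obtain the following.

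\begin{lemma} For a simple reserve we have $\frac12\bar P\in L$. For any integers $z_a$ with $|z_a|\leq K$, some subset of $P$ has image $\frac12\bar P+\sum_{a\in\mathcal F}z_a\bar a$.
\end{lemma}

\section{Existence of designs}

We come to the main result.

\begin{theorem} For each $t\geq1$ there is $n_0$ such that the following holds for $n\geq n_0$. Let $\Omega$ be a Young $\Sym(n)$-set of depth at most $t$, and let $N$ be an integer with
$$n^{2t}(\log n)^6\leq N\leq n!-n^{2t}(\log n)^6 .$$
Then there is an $\Omega$-design of size $N$ if and only if $\delta(\Omega)$ divides $N$.
\end{theorem}

\begin{proof} Necessity is part of Theorem 3.2. Suppose that $\delta(\Omega)$ divides $N$. The complement of a design is a design, and $\delta(\Omega)$ divides $n!$. So we may assume that $p=N/n!$ is at most $\frac12$. We put $K=\lceil\ell^{7/4}\rceil$.

\step{1} We choose the elements $g_\tu$ in (1).

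Let the $w_{\ts\tu}$ be independent and uniform in their groups $H_\mu$. For given $g_\tu$, let $\theta(x)$ be the expected number of members of $B$ having $x\in G$ as a term. We claim that the $g_\tu$ can be chosen so that $\theta=\theta'+\theta''$, where $0\leq\theta'(x)\leq O(m)/n!$ for all $x$, and $\theta''$ is non-negative of mass at most $1$.

Fix $\mu\in\Pi$. A standard $\mu$-tableau is determined by the sets of entries in its rows of length greater than $1$. So the cosets $d(\ts)H_\mu\Sym(\mu)$, $\ts\in\Std(\mu)$, are distinct. Let $C_\mu$ be their union. The contribution of $\mu$ to $\theta(x)$ is $\nu_\mu(x)/(n-k)!$, where
$$\nu_\mu(x)=|\{\tu\in\Std(\mu)\mid g_\tu^{-1}x\,d(\tu)\in C_\mu\}|.$$
Take the $g_\tu$ independently and uniformly at random. For each $x$, the variable $\nu_\mu(x)$ is binomial, with mean
$$f_\mu^2\,|\Sym(\mu)|\,(n-k)!/n!=O(n^{2t-k}).$$
Since $k\leq2t$, (P1) shows that $\nu_\mu(x)\geq n^{2t-k}\ell^2$ with probability at most $2^{-\ell^2}$. We assign the contribution of $\mu$ to $\theta''(x)$ in this event, and to $\theta'(x)$ otherwise.

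Each contribution to $\theta'(x)$ is at most $n^{2t}\ell^2/n!$. The expected mass of $\theta''$ is at most $\sum_\mu 2^{-\ell^2}f_\mu\,n!/(n-k)!$, which is less than $1$. This proves the claim, and we fix the $g_\tu$ accordingly.

\step{2} We choose $\A$ and a reserve at random.

Take the $w_{\ts\tu}$ as in Step 1, and let each $A_i$ consist of $m$ random translates of $a_i$. Form a reserve of capacity $K$ for $\A$, taking each $\gamma_i$ uniformly from $\Gamma_i$. All these choices are independent. In particular the pairs $(a,P_a)$, for the different members $a$ of $\A$, are independent. Each $P_a$ has mass $O(K)$, and $P$ has mass $O(KM)=O(n^{2t}\ell^{23/4})$.

By Lemma 5.1 all the $A_i$ are good with probability $1-o(1)$. Consider two of the permutations listed in the reserve. One of them involves a factor $\gamma_i$ which the other does not. Conditioning on all the other choices, we see that they coincide with probability at most $1/r!$. So the reserve is simple with probability $1-o(1)$.

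\step{3} We have $\E P=\pi+\pi'$, where $0\leq\pi(g)\leq O(KM)/n!$ for all $g$, and $\pi'$ is non-negative of mass $O(K)$.

Let $\omega=\sum_{I\neq\emptyset}\E\gamma_I\in\R G$. This is non-negative, of mass less than $2^{t+1}$. Every term of a random translate is uniform in $G$. Hence
$$\E P=2K(\theta'+\theta''+ce)\,\omega$$
for a number $c=O(qm)$. We take $\pi=2K(\theta'+ce)\omega$ and $\pi'=2K\theta''\omega$.

\step{4} With probability $1-o(1)$ we have
$$\bar P=\bar\pi+\sum_{a\in A_{q-1}\cup A_q}\epsilon_a\bar a,\qquad\hbox{with all }|\epsilon_a|\leq2K\ell^{-1/4}.\eqno{(4)}$$

Condition on a good $A_q$, and let $\phi$ be one of the $m$ forms of Lemma 5.1 for this sample. Since $a_q=1$, it is defined on all of $V$. Consider
$$Z=\sum_{a\in\A\setminus A_q}\phi(\bar P_a-\E\bar P_a).$$
The summands are independent, of mean zero, and of absolute value $O(KD/m)=O(K\ell^{-3})$. By the Cauchy--Schwarz inequality,
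$$\phi(\bar P_a)^2\leq O(K)\sum_gP_a(g)\phi(\bar g)^2 .$$
By Step 3 and Lemma 5.1(ii),(iii), the variance of $Z$ is therefore at most
$$O(K)\sum_g(\pi(g)+\pi'(g))\phi(\bar g)^2=O\Bigl(\frac{K^2MD}{m^2}+\frac{K^2D^2}{m^2}\Bigr)=O(K^2\ell^{-2}).$$
By (P1), $|Z|\leq K\ell^{-1/4}$ except with probability at most $2\exp(-c'\ell^{3/2})$, where $c'>0$ depends only on $t$. So with probability $1-o(1)$ this bound holds for all $m$ forms. By Lemma 5.1(i), the vector $\sum_{a\notin A_q}(\bar P_a-\E\bar P_a)$ is then a combination of the image of $A_q$ with coefficients of absolute value at most $K\ell^{-1/4}$.

In the same way, conditioning on a good $A_{q-1}$ instead, we express $\sum_{a\in A_q}(\bar P_a-\E\bar P_a)$ in terms of $A_{q-1}$, with the same bound. Finally, by Lemma 5.1(ii), the image of $\pi'$ is a combination of the image of $A_q$ with coefficients $O(K\ell^{-3})$. Adding the three expressions gives (4).

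\medskip

We now fix an outcome for which the $A_i$ are good, the reserve is simple, and (4) holds. Put $v=N\bar e-\frac12\bar P$. By Theorem 3.2 and Lemma 5.3 we have $v\in L$.

\step{5} We have $v=\sum_{g\notin P}x_g\bar g+\sum_{a\in\A}x_a\bar a$, with $0\leq x_g\leq1$ and $|x_a|\leq K/2$.

Since $N\bar e=p\sum_g\bar g$, equation (4) gives
\begin{align*}
v&=p\sum_{g\notin P}\bar g-(\tfrac12-p)\bar P\\
&=\sum_{g\notin P}\bigl(p-(\tfrac12-p)\pi(g)\bigr)\bar g-(\tfrac12-p)\Bigl(\sum_{g\in P}\pi(g)\bar g+\sum_a\epsilon_a\bar a\Bigr).
\end{align*}
We have $KM=O(n^{2t}\ell^{23/4})$ and $N\geq n^{2t}\ell^6$, so $\pi(g)\leq p$ for all $g$. Hence the coefficients in the first sum lie in $[0,1]$. Also $\sum_{g\in P}\pi(g)=O(K^2M^2)/n!\leq1$. So by Lemma 5.1(ii), the vector $\sum_{g\in P}\pi(g)\bar g$ is a combination of the image of $A_q$ with coefficients of absolute value at most $1$. This gives the required expression.

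\step{6} Conclusion.

Apply Proposition 5.2, with $x_g=0$ for $g\in P$. We get a subset $T_0$ of $G\setminus P$ and integers $z_a$ such that $v=\bar T_0+\sum_az_a\bar a$ and $|z_a|\leq K/2+O(\ell^{3/2})\leq K$. By Lemma 5.3 there is a subset $T_1$ of $P$ with image $\frac12\bar P+\sum_az_a\bar a$. The disjoint union $T_0\cup T_1$ has image $v+\frac12\bar P=N\bar e$. It is therefore an $\Omega$-design of size $N$.
\end{proof}

\section{A deterministic construction}

If a larger exponent is allowed then the random choices can be replaced by a greedy procedure.

We give $V$ the inner product of Section 5 for $a=1$. Thus $|\bar g|^2=D$ for $g\in G$, and $\langle x,\bar g\rangle$ has mean square $|x|^2$ for $g$ uniform in $G$. Elements of $J$ have mass zero, so mass is a linear form on $V$. It takes the value $1$ on every $\bar g$, and so it is represented by the mean $\bar e$ of the $\bar g$. In particular $|\bar g-\bar e|^2=D-1$.

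We note that one can compute in $V$ efficiently. By Lemma 3.1, the space $V^*$ is spanned by the indicator functions of the conditions $gx=y$, where $x,y$ are $\lambda$-tabloids and $\lambda\in\zeta(\Omega)$. There are $O(n^{2t})$ of these, and each depends only on the values of $g$ at some set of at most $t$ points. So the mean of one of them, or of a product of two, can be found exactly in time polynomial in $n$. This remains true conditionally on given values $g(1),\ldots,g(i)$. The inner product on $V$, and coordinates in a given basis, are then obtained by rational linear algebra.

\begin{lemma} Let $v\in V$ be a rational vector of mass zero with $|v|\geq1$. Let $F$ be a subset of $G$ with $16D|F|\leq n!$. Then one can find $g\in G\setminus F$ with $\langle v,\bar g\rangle\leq-|v|/(8\sqrt D)$, deterministically and in time polynomial in $n$, $|F|$ and the length of the description of $v$.
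\end{lemma}

\begin{proof} Choose an integer $\beta$ with $\sqrt D|v|\leq\beta\leq2\sqrt D|v|$. The function $f(g)=\langle v,\bar g\rangle$ has mean zero and mean square $|v|^2$, and $|f|\leq\beta$. Put
$$\Phi=f^2-\beta f-2\beta^2\,1_F .$$
The mean of $\Phi$ is $|v|^2-2\beta^2|F|/n!\geq|v|^2/2$. Its conditional means, given $g(1),\ldots,g(i)$, can be computed in polynomial time. By the method of conditional expectations, \cite{AS}, we choose $g(1),g(2),\ldots$ in turn so that the conditional mean never decreases. This gives $g$ with $\Phi(g)\geq|v|^2/2$.

Since $\Phi\leq0$ on $F$, we have $g\notin F$. Since $f(g)(f(g)-\beta)>0$ and $f(g)\leq\beta$, we have $f(g)<0$. Finally $2\beta|f(g)|\geq\Phi(g)\geq|v|^2/2$, which gives the bound.
\end{proof}

\begin{theorem} For each $t\geq1$ there are a constant $C$ and a deterministic algorithm with the following property. The input is an integer $n\geq C$, the set $\zeta(\Omega)$ for a Young $\Sym(n)$-set $\Omega$ of depth at most $t$, and a multiple $N$ of $\delta(\Omega)$ with
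$$Cn^{8t}\leq N\leq n!/(Cn^{2t}).$$
The output is an $\Omega$-design of size $N$, and the running time is polynomial in $N$.
\end{theorem}

\begin{proof} We take $B$ as in (1), with all $g_\tu$ and $w_{\ts\tu}$ equal to $1$. By Proposition 4.2(ii), each coordinate form for this basis is $O(n^t)$ at every $\bar g$. The norm of a form is its root mean square on the $\bar g$, so these forms have norm $O(n^t)$. Hence we may fix an integer $K=O(n^{4t})$ such that every vector of length at most $9D^{3/2}$ has all its coordinates in $[-K,K]$.

\step{1} We build a simple reserve of capacity $K$ for $B$.

It is to have $|P|=O(DK)=O(n^{6t})$ elements. We carry out the replacements (3) one after another, and in each we choose $\gamma_0,\ldots,\gamma_t$ in order. We require that $\gamma_i\neq1$, and that none of the permutations $g\gamma_I$ with $\max I=i$ has been listed before. This excludes at most $2^t|P|+1$ elements of $\Gamma_i$, so a suitable $\gamma_i$ is found by a search of polynomial length. Note that $|P|$ is even, since the $2K$ switches for a given member of $B$ all have the same size.

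\step{2} We find a subset $T_0$ of $G\setminus P$ of size $N-|P|/2$, such that the vector $v=\bar T_0+\frac12\bar P-N\bar e$ has length at most $9D^{3/2}$.

Start with $T_0=\emptyset$ and $v=\frac12(\bar P-|P|\bar e)$, so that $v$ has mass zero and $|v|\leq\frac12|P|\sqrt D$. At each of $N-|P|/2$ moves we add to $T_0$ some $g\notin P\cup T_0$, and replace $v$ by $v+\bar g-\bar e$.

If $|v|<8D^{3/2}$ we take any such $g$, and the new vector has length at most $9D^{3/2}$. Otherwise we take $g$ from Lemma 7.1 with $F=P\cup T_0$. The lemma applies if $C$ is large, since $|F|\leq2N$. Then
$$|v+\bar g-\bar e|^2\leq|v|^2-\frac{|v|}{4\sqrt D}+D\leq|v|^2-\frac{|v|}{8\sqrt D},$$
so the length falls by at least $1/(16\sqrt D)$. Hence after at most $8D|P|=O(n^{8t})$ moves the length is at most $9D^{3/2}$, and it stays so. For $C$ large there are enough moves.

\step{3} Conclusion.

By Theorem 3.2 and Lemma 5.3 the final vector $v$ lies in $L$. Thus $-v=\sum_{b\in B}z_b\bar b$, with integers $z_b$ satisfying $|z_b|\leq K$. We compute these, and take the subset $T_1$ of $P$ given by Lemma 5.3. Then $T_0\cup T_1$ has image $N\bar e$, as required.

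Each vector $v$ which occurs is a combination of $\bar e$ and at most $2N$ of the $\bar g$, with coefficients in $\frac12\Z$ of absolute value at most $N$. So all the computations take time polynomial in $N$.
\end{proof}

\section{Example: Tuples and subsets}

Let $1\leq t<n$ and let $\Omega$ be the set of $t$-tuples of distinct points. Then $\zeta(\Omega)=\{(n-t,1^t)\}$, and $\zeta^\trianglerighteq(\Omega)$ consists of the partitions $\lambda$ with $\lambda_1\geq n-t$. For each of these, $(n-t)!$ divides $|\Sym(\lambda)|$. Hence
$$\delta(\Omega)=n(n-1)\cdots(n-t+1).$$
We call $N/\delta(\Omega)$ the {\it index} of a design of size $N$. It is the number of permutations in the design which take one given tuple to another. For $n$ large we have $n^t/2\leq\delta(\Omega)\leq n^t$. So Theorems 3.2, 6.1 and 7.2 give the following.

\begin{corollary} (i) For all $1\leq t<n$ there is a signed $t$-wise uniform family in $\Sym(n)$ of index $1$.

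(ii) For fixed $t$ and large $n$, every integer between $2n^t(\log n)^6$ and $(n-t)!-2n^t(\log n)^6$ is the index of a $t$-wise uniform subset of $\Sym(n)$.

(iii) For fixed $t$, a $t$-wise uniform subset of $\Sym(n)$ of size $O(n^{8t})$ can be constructed deterministically in time polynomial in $n$.
\end{corollary}

\begin{remark} Some lower bound on the index is needed in (ii). A $2$-wise uniform set of index $1$ exists if and only if there is a projective plane of order $n$, and the Bruck--Ryser theorem excludes infinitely many $n$. We do not know the least possible size of a $t$-wise uniform set. It lies between $n(n-1)\cdots(n-t+1)$ and $(1+o(1))n^{2t}(\log n)^6$.

M\"uller and Nagy, \cite{MN}, exclude sharply transitive subsets of various groups by showing that the defining linear equations have no integral solution. By (i), no such obstruction exists for sharply $t$-transitive subsets of the full symmetric group.
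\end{remark}

Finally let $\Omega$ be the set of $t$-subsets of $\{1,\ldots,n\}$, where $2t\leq n$. Then $\zeta^\trianglerighteq(\Omega)$ consists of the partitions $(n-i,i)$ with $0\leq i\leq t$. Here the passage to the cosaturated set can change the answer. For instance, if $t=2$ and $n$ is even then $\delta(\Omega)=2|\Omega|$. Theorem 6.1 takes the following form.

\begin{corollary} Let $t$ be fixed and $n$ large, and let $n^{2t}(\log n)^6\leq N\leq n!-n^{2t}(\log n)^6$. There is a set of $N$ permutations carrying each $t$-subset to each $t$-subset equally often if and only if $\binom ni$ divides $N$ for all $1\leq i\leq t$.
\end{corollary}

\end{document}
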